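\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\ind}{\perp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Nies asked whether the topological group $\Aut(M)$ has a finite outer automorphism group whenever $M$ is an $\omega$-categorical structure in a finite language. This outer automorphism group was known to be countable. We prove that every countable group occurs, which answers the question negatively and determines exactly the possible groups. The structure $M$ can be taken supersimple of $\mathrm{SU}$-rank $1$, with $\Aut(M)$ topologically simple and $\mathfrak{G}$-finite. The proof applies Paolini's method of recognizing stabilizers to a structure with infinitely many sorts, the whole of which is encoded by two relations on one of its own sorts.
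\end{abstract}

\title[Outer automorphisms in a finite language]{The Outer Automorphism Problem for $\omega$-Categorical Structures in a Finite Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the symmetries of the topological groups that arise in model theory. Its aim is to determine which groups are outer automorphism groups of $\Aut(M)$, for $M$ an $\omega$-categorical structure in a finite language. We first recall the setting and what is known, and then state our results.

A countably infinite structure $M$ is $\omega$-categorical exactly when $G=\Aut(M)$ is \emph{oligomorphic}, that is, has finitely many orbits on $M^n$ for each $n$. With the topology of pointwise convergence $G$ is a Polish group, and it determines $M$ up to bi-interpretability \cite{AZ}. Throughout, $\Aut(G)$ denotes the group of \emph{topological} automorphisms of $G$, and $\Out(G)=\Aut(G)/\Inn(G)$. Thus $\Out(G)$ records the essentially different ways in which $M$ is bi-interpretable with itself.

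In familiar cases $\Out(G)$ comes from permutations of the basic relations. For the $k$-colored random graph it is $\Sym(k)$ (see \cite{Rubin,Paolini}), and Paolini and Shelah \cite{PS} realized every finite group as $\Out(G)$. Paolini \cite{Paolini} described $\Aut(G)$ for all $M$ with weak elimination of imaginaries, in terms of the finite algebraically closed subsets of $M$. Nies and Paolini \cite{NP} then proved that $\Out(G)$ is always totally disconnected and locally compact. They showed that it is profinite if $M$ has no algebraicity, and also if $G$ has finitely many conjugacy classes of what they call essential subgroups, a condition that covers weak elimination of imaginaries.

If the language of $M$ is finite, then $\Out(G)$ is countable (see \cite[Section~2]{problems}; we recall the argument in \ref{countable}). A countable profinite group is finite, so for a finite language $\Out(G)$ is finite in all the classes just mentioned. Nies asked whether this is a general phenomenon.

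\begin{problem}[{\cite[Problem~2.1]{problems}}]\label{problem}
Let $M$ be an $\omega$-categorical structure in a finite language and let $G=\Aut(M)$. Is $\Out(G)$ finite?
\end{problem}

We show that countability is the only restriction. Recall that $G$ is \emph{$\mathfrak{G}$-finite} if each of its open subgroups has a least open subgroup of finite index.

\begin{theorem}\label{main}
For every countable group $\Gamma$ there is an $\omega$-categorical structure $M$ in a finite relational language such that, for $G=\Aut(M)$:
\begin{enumerate}[(1)]
\item $\Aut(G)=\Inn(G)\rtimes\Gamma$, and so $\Out(G)\cong\Gamma$;
\item $G$ is topologically simple and $\mathfrak{G}$-finite;
\item the theory of $M$ is supersimple of $\mathrm{SU}$-rank $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{characterization}
For a group $\Gamma$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\Gamma$ is countable;
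\item $\Gamma\cong\Out(\Aut(M))$ for some $\omega$-categorical $M$ in a finite language;
\item $\Gamma\cong\Out(\Aut(M))$ for some $\omega$-categorical graph $M$.
\end{enumerate}
\end{corollary}

Items (2) and (3) of Theorem~\ref{main} show that a positive answer to Problem~\ref{problem} cannot be restored by assuming simplicity of the theory, or by excluding centers and profinite quotients (on the role of these, see \ref{shortcut}). Item (2) also settles a point left open in the introduction of \cite{NP}, namely whether every $\mathfrak{G}$-finite oligomorphic group has finitely many essential subgroups up to conjugacy.

\begin{corollary}\label{essential}
There is an $\omega$-categorical structure in a finite language whose automorphism group is $\mathfrak{G}$-finite and has infinitely many conjugacy classes of essential subgroups.
\end{corollary}

We do not determine the possible groups $\Out(G)$ when $M$ is required to be stable, or homogeneous in a finite relational language. We also make no claim about discontinuous automorphisms.

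\medskip

Let us describe the proof and the origin of its ingredients. The idea we take from \cite{Paolini}, which builds on \cite{PS}, is the following. Suppose that every open subgroup lies between the pointwise and the setwise stabilizer of a finite algebraically closed set. Then the topological group recognizes the pointwise stabilizers, and with them the lattice of these sets. In \cite[Hypothesis~2.3]{Paolini} this is set up without assuming $\omega$-categoricity, and we use exactly that generality. We build a structure $\U$ with infinitely many sorts, freely permuted by $\Gamma$, to which the method applies. Every automorphism of $\Aut(\U)$ is then induced by a permutation of $\U$. The structure $M$ lives on a single sort, and all the other sorts are imaginary sorts of $M$.

To tie the sorts together while keeping $M$ $\omega$-categorical, we use Hrushovski's amalgamation with a predimension and a control function \cite{Hrushovski,Evans}. Our predimension computations, including the independence theorem, are adaptations of the ones in that theory. We give them in full.

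The main obstacle is the finite language. Hrushovski showed how to encode infinitely many relations by finitely many (see \cite[Section~7.4]{Hodges} and \cite{BEKP}), using an antichain of finite patterns in the manner of Henson \cite{Henson}. Applied to a finished structure, this adds new points and new relations, so it changes the group and need not preserve its outer automorphisms. If we restore the symmetry by adding all $\Gamma$-translates of the new relations, the language is infinite again. Our solution is to make the encoding part of the amalgamation class and to let it encode itself. A pattern attached to a tuple prescribes the entire isomorphism type of the closure of that tuple, including the coding relations in all the other sorts.

\medskip

In Section~2 we construct $\U$ and $M$. In Section~3 we prove the independence theorem and use it to describe the open subgroups. In Section~4 we compute the outer automorphism group and prove the results stated above.

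\section{The construction}

We fix a countable group $\Gamma$, with identity $1$, and begin with the sorts and the relations.

\begin{notation}
\begin{enumerate}[(1)]
\item $G_{(X)}$ and $G_{\{X\}}$ are the pointwise and the setwise stabilizer of $X$, and $G_a$ is the stabilizer of a point $a$. We often write $XY$ for $X\cup Y$, and treat tuples as sets.
\item The set of sorts is $I=\Gamma\times\{0,1\}$. The group $\Gamma$ acts freely on $I$ by left multiplication on the first coordinate.
\item We put $I^*=I\setminus\{(1,0)\}$ and fix an injection $\nu:I^*\to\{7,8,9,\dots\}$.
\end{enumerate}
\end{notation}

\begin{definition}
A \emph{configuration} is a set $A$, each point of which has a sort in $I$, together with two families of finite subsets, called \emph{edges} and \emph{marks}, such that:
\begin{enumerate}[(1)]
\item each edge consists of $\nu(i)$ points of sort $(\gamma,0)$ and one point of sort $\gamma i$, for some $\gamma\in\Gamma$ and $i\in I^*$; we call $(\gamma,i)$ the \emph{kind} of the edge;
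\item each mark consists of three points of sort $(\gamma,0)$ and three points of sort $(\gamma,1)$, for some $\gamma\in\Gamma$.
\end{enumerate}
Isomorphisms preserve sorts, edges and marks, and subsets carry the induced structure. The \emph{translate} ${}^\gamma\!A$ is obtained from $A$ by changing each sort $i$ to $\gamma i$.
\end{definition}

For a finite subset $X$ of a configuration, let $\delta(X)$ be $|X|$ minus the number of edges contained in $X$. Marks are not counted. We have
\begin{equation}\label{submod}\tag{$\star$}
\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y),
\end{equation}
with equality if and only if every edge of $X\cup Y$ lies in $X$ or in $Y$. A finite $A\subseteq B$ is \emph{closed} in $B$, written $A\sqsubseteq B$, if $\delta(A)<\delta(Y)$ for all finite $Y$ with $A\subsetneq Y\subseteq B$. Closed sets are finite by definition.

\begin{lemma}\label{closed}
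If $A\sqsubseteq B$ and $X\subseteq B$, then $A\cap X\sqsubseteq X$. The relation $\sqsubseteq$ is transitive, and the intersection of two closed sets is closed.
\end{lemma}

\begin{proof}
If $A\cap X\subsetneq Y\subseteq X$, then $\delta(Y)-\delta(A\cap X)\geq\delta(Y\cup A)-\delta(A)>0$ by \eqref{submod}. If $A\sqsubseteq B\sqsubseteq C$ and $A\subsetneq Y\subseteq C$, then $\delta(Y)\geq\delta(Y\cap B)\geq\delta(A)$, and one of the inequalities is strict. Finally, if $A,B\sqsubseteq C$, then $A\cap B\sqsubseteq B\sqsubseteq C$.
\end{proof}

The next condition bounds the size of closures and makes small sets closed.

\begin{definition}
A configuration $B$ is \emph{sparse} if every finite $X\subseteq B$ satisfies $|X|\leq 3^{\delta(X)}$, and satisfies $\delta(X)\geq7$ if it contains an edge. For finite $X\subseteq B$ we then let $d(X)$ be the least value of $\delta$ on finite supersets of $X$ in $B$.
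\end{definition}

\begin{lemma}\label{sparse}
Let $B$ be sparse.
\begin{enumerate}[(1)]
\item Every subset of $B$ with at most six points, including $\emptyset$, is closed.
\item Every finite $X\subseteq B$ has a least closed superset $\cl_B(X)$. It satisfies $\delta(\cl_B(X))=d(X)$ and $|\cl_B(X)|\leq3^{|X|}$. If $X\subseteq A\sqsubseteq B$, then $\cl_A(X)=\cl_B(X)$.
\item If $B$ is finite and $B'\supseteq B$ has the same edges as $B$, then $B'$ is sparse and $B\sqsubseteq B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because every finite $Y$ has $\delta(Y)=|Y|$ or $\delta(Y)\geq7$. For (2), the sets $Y\supseteq X$ with $\delta(Y)=d(X)$ have at most $3^{d(X)}\leq3^{|X|}$ points. A maximal such set $C$ is closed. If $X\subseteq A\sqsubseteq B$, then $A\cap C\sqsubseteq C$ and $\delta(A\cap C)\geq\delta(C)$, so $C\subseteq A$. The last assertion of (2) follows from \ref{closed}. For (3), each new point added to a set increases both its size and its value of $\delta$ by one.
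\end{proof}

We now list the pieces of information to be encoded, and assign a pattern to each. The list is made from all finite sparse configurations, before any constraint on marks is imposed. This is why the definition of our class will not be circular.

\begin{notation}
Let $((C_q,\bar c_q):q\in Q)$ list, up to isomorphism and without repetition, the pairs $(C,\bar c)$ such that $C$ is a finite sparse configuration, $\bar c$ is a tuple of at least four distinct points of sort $(1,0)$, and $\cl_C(\bar c)=C$. The set $Q$ is countable. Let $m_q$ be the length of $\bar c_q$. We add one further index $*\notin Q$, with $m_*=4$.
\end{notation}

\begin{lemma}\label{patterns}
There are finite configurations $P_q$ without edges, for $q\in Q\cup\{*\}$, each consisting of an $m_q$-tuple of points of sort $(1,0)$, its \emph{base}, and at least five points of sort $(1,1)$, its \emph{witnesses}, such that:
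\begin{enumerate}[(1)]
\item each triple of witnesses forms a mark with all triples of base points, with at most one exception;
\item any set of at most three points of $P_q$ is contained in a mark;
\item if $P_q$ embeds in $P_{q'}$, then $q=q'$ and the embedding fixes the base pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise distinct integers $n_q\geq5$, so large that there is a map $t\mapsto X_t$ from $\mathbb{Z}/n_q$ to the set of $3$-subsets of the base whose fibers have pairwise distinct sizes. The witnesses are $w_t$, for $t\in\mathbb{Z}/n_q$. Every set of three base points and three witnesses is a mark, except for the $n_q$ \emph{holes}
$$X_t\cup\{w_t,w_{t+1},w_{t+2}\}.$$
Item (1) is clear, and it gives (2) for three witnesses. Any two witnesses lie in a triple which is not of the form $\{w_t,w_{t+1},w_{t+2}\}$, and this gives the other cases of (2).

An embedding $P_q\to P_{q'}$ sends holes to holes. So the image of the witnesses gives a subset of $\mathbb{Z}/n_{q'}$ of size $n_q$ which contains $n_q$ triples of the form $\{t,t+1,t+2\}$. This subset is closed under $t\mapsto t+1$, whence $n_q=n_{q'}$ and $q=q'$. The embedding is then an automorphism. Distinct $3$-subsets of the base lie in distinct numbers of holes, so each of them is fixed setwise. As $m_q\geq4$, the base is fixed pointwise.
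\end{proof}

A \emph{copy of $P_q$ at $\gamma$} in a configuration $A$ is an injection ${}^\gamma\!P_q\to A$ which preserves sorts, marks and non-marks. Edges of $A$ are disregarded. The image of the base tuple is the \emph{base} of the copy.

\begin{definition}\label{class}
Let $\K$ be the class of finite sparse configurations $A$ such that, for every $\gamma\in\Gamma$:
\begin{enumerate}[(1)]
\item there is no copy of $P_*$ at $\gamma$ in $A$;
\item if $q\in Q$ and $\bar a$ is the base of a copy of $P_q$ at $\gamma$, then $(\cl_A(\bar a),\bar a)\cong({}^\gamma C_q,\bar c_q)$.
\end{enumerate}
\end{definition}

The class $\K$ contains the empty configuration and has countably many isomorphism types. It is closed under translates and, by \ref{sparse}(2), under closed subsets. The following lemma will give both amalgamation and the independence theorem.

\begin{lemma}\label{gluing}
Let $E=B_1\cup B_2\cup B_3$ be a configuration with $B_j\in\K$ and $B_j\sqsubseteq E$ for each $j$. If every edge and every mark of $E$ lies in some $B_j$, then $E\in\K$.
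\end{lemma}

\begin{proof}
To check sparseness it suffices to consider $X\subseteq E$ contained in no $B_j$. By \ref{closed} we have $\delta(X\cap B_j)\leq\delta(X)-1$ for each $j$, so $|X|\leq3\cdot3^{\delta(X)-1}$. If $X$ contains an edge, then so does some $X\cap B_j$, and $\delta(X)>7$.

Every copy of a pattern in $E$ lies in some $B_j$. Otherwise choose, for each $j$, a point of the copy outside $B_j$. By \ref{patterns}(2) these points lie in a common mark, and this mark lies in no $B_j$. Since closures in $B_j$ and in $E$ agree, $E$ satisfies \ref{class}(1) and (2).
\end{proof}

Suppose that $B_1,B_2\in\K$ intersect in a common closed subset $A$. Their \emph{free amalgam} $E$ is their union, with no further edges or marks. If $B_1\subsetneq Y\subseteq E$, then $\delta(Y)-\delta(B_1)=\delta(Y\cap B_2)-\delta(A)>0$. So $B_1\sqsubseteq E$, likewise $B_2\sqsubseteq E$, and $E\in\K$ by \ref{gluing}. We use this to build the generic configuration together with an action of $\Gamma$.

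\begin{proposition}\label{generic}
There is a countable configuration $\U$ such that:
\begin{enumerate}[(1)]
\item every finite subset of $\U$ lies in a closed subset belonging to $\K$;
\item $\Gamma$ acts on $\U$ preserving edges and marks, with $\gamma$ sending sort $i$ onto sort $\gamma i$;
\item if $A\sqsubseteq\U$ and $A\sqsubseteq B\in\K$, then $B$ embeds over $A$ onto a closed subset of $\U$;
\item every isomorphism between closed subsets of $\U$ extends to an automorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $U$ is countable and satisfies (1) and (2), and let $A\sqsubseteq U$ and $A\sqsubseteq B\in\K$. Let $U'$ be the disjoint union of $U$ and $\Gamma\times(B\setminus A)$. For each $\gamma$, give $\gamma A\cup(\{\gamma\}\times(B\setminus A))$ the structure of ${}^\gamma\!B$, via $a\mapsto\gamma a$ and $b\mapsto(\gamma,b)$. Add no other edges or marks. The action of $\Gamma$ extends by $\gamma'(\gamma,b)=(\gamma'\gamma,b)$, so $U'$ satisfies (2).

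Consider the sets $X_F=X\cup(F\times(B\setminus A))$, where $F\subseteq\Gamma$ is finite and $X\sqsubseteq U$ contains $\gamma A$ for all $\gamma\in F$. Each is obtained from $X$ by finitely many free amalgamations, so it belongs to $\K$. If $X\subseteq X'$ and $F\subseteq F'$, then $X_F\sqsubseteq X'_F\sqsubseteq X'_{F'}$, because $X'_F$ is the free amalgam of $X_F$ and $X'$ over $X$. These sets form a directed family with union $U'$, so they are closed in $U'$. Thus $U'$ satisfies (1) and, taking $F=\emptyset$, closed subsets of $U$ remain closed in $U'$. Also $A_{\{1\}}$ is a closed copy of $B$ over $A$.

Start from the empty configuration and repeat this step $\omega$ times, so that each pair $(A,B)$ that arises is eventually treated. The union satisfies (1)--(3). Item (4) follows from (1) and (3) by back-and-forth.
\end{proof}

From now on $G=\Aut(\U)$, and $\cl$ and $d$ are computed in $\U$. Elements of $G$ preserve each sort. We write $\U_i$ for the set of points of sort $i$, and put $S=\U_{(1,0)}$ and $W=\U_{(1,1)}$. By \ref{generic}(4), tuples $\bar a$ and $\bar b$ lie in the same $G$-orbit if and only if $(\cl(\bar a),\bar a)\cong(\cl(\bar b),\bar b)$. In particular the sets $\U_i$, which are infinite by \ref{generic}(3), are the orbits of $G$ on $\U$. We show next that $S$ alone carries the group.

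\begin{lemma}\label{onesort}
\begin{enumerate}[(1)]
\item For each $i\in I^*$ there are a $G$-invariant set $D_i\subseteq S^{\nu(i)}$ and a $G$-equivariant surjection $f_i:D_i\to\U_i$.
\item Restriction to $S$ is a topological isomorphism from $G$ onto a closed oligomorphic subgroup of $\Sym(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E_i$ be the configuration consisting of the points of one edge of kind $(1,i)$, with no other edges and no marks. Then $E_i\in\K$. Its $\nu(i)$ points of sort $(1,0)$ have closure $E_i$, since $\delta(E_i)=\nu(i)$. Let $D_i$ be the set of injective tuples $\bar x\in S^{\nu(i)}$ with $\cl(\bar x)\cong E_i$, and let $f_i(\bar x)$ be the unique point of $\cl(\bar x)\setminus\bar x$. Singletons are closed, so $f_i$ is onto by \ref{generic}(3).

(2) By (1), every $G_a$ contains $G_{(X)}$ for some finite $X\subseteq S$. So restriction is a topological isomorphism onto its image. The image is a Polish subgroup of $\Sym(S)$, hence closed.

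Fix $m$ and let $\bar a\in S^m$. Then $|\cl(\bar a)|\leq3^m$. Every connected component $Z$ of $\cl(\bar a)$ with respect to edges meets $\bar a$: otherwise deleting $Z$ would lower $\delta$ by $\delta(Z)>0$, contrary to $\delta(\cl(\bar a))=d(\bar a)$. An edge of $\cl(\bar a)$ has kind $(\gamma,i)$ with $\nu(i)<3^m$, which leaves finitely many $i$. Given $i$ and a sort $j$, there are at most two $\gamma$ for which edges of kind $(\gamma,i)$ have a point of sort $j$. Hence the sorts occurring in $\cl(\bar a)$ belong to a finite set that depends only on $m$. There are therefore finitely many possibilities for $(\cl(\bar a),\bar a)$ up to isomorphism.
\end{proof}

The next lemma is the point of the encoding: the marks on $S\cup W$ determine all the orbits of $G$ on tuples from $S$.

\begin{lemma}\label{decoding}
\begin{enumerate}[(1)]
\item For $q\in Q$, a tuple $\bar a$ from $S$ is the base of a copy of $P_q$ at $1$ if and only if $(\cl(\bar a),\bar a)\cong(C_q,\bar c_q)$.
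\item If a permutation $\psi$ of $S\cup W$ preserves $S$, marks and non-marks, then $\psi$ agrees on $S$ with an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forward implication follows from \ref{generic}(1) and \ref{class}(2). Conversely, let $A=\cl(\bar a)$ and suppose $(A,\bar a)\cong(C_q,\bar c_q)$. Form $B$ from $A$ by adding new points of sort $(1,1)$, and exactly the marks which make them the witnesses of a copy $P$ of $P_q$ with base $\bar a$. By \ref{sparse}(3), $B$ is sparse and $A\sqsubseteq B$.

We claim that $B\in\K$. Copies of patterns inside $A$ satisfy \ref{class}, as $A\in\K$. Consider a copy of some $P_{q'}$, with $q'\in Q\cup\{*\}$, which contains a new point $w$. By \ref{patterns}(2) each of its points shares a mark with $w$, so the copy lies in $P$. By \ref{patterns}(3), $q'=q$ and the base of the copy is $\bar a$. Since $\cl_B(\bar a)=A$, the claim follows. Now embed $B$ in $\U$ over $A$.

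(2) Let $\bar a$ be an injective tuple from $S$ of length at least four. Then $(\cl(\bar a),\bar a)\cong(C_q,\bar c_q)$ for some $q\in Q$. The map $\psi$ sends copies of $P_q$ at $1$ to such copies, so by (1) the tuples $\bar a$ and $\psi(\bar a)$ lie in the same $G$-orbit. Thus $\psi\restriction S$ is a limit of restrictions of elements of $G$, and \ref{onesort}(2) applies.
\end{proof}

We can now define the structure of Theorem~\ref{main}. Write $f:D\to W$ for the map $f_{(1,1)}$ of \ref{onesort}(1).

\begin{definition}\label{defM}
$M$ is the structure with domain $S$ and the two relations
\begin{align*}
R_1&=\{(\bar x,\bar y)\in D^2: f(\bar x)=f(\bar y)\},\\
R_2&=\{(a,b,c,\bar x,\bar y,\bar z)\in S^3\times D^3:\{a,b,c,f(\bar x),f(\bar y),f(\bar z)\}\text{ is a mark}\}.
\end{align*}
\end{definition}

\begin{proposition}\label{finitelanguage}
Restriction to $S$ is a topological isomorphism from $G$ onto $\Aut(M)$, and $M$ is $\omega$-categorical.
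\end{proposition}

\begin{proof}
Both relations are $G$-invariant. Conversely, let $\psi\in\Aut(M)$. Since $\psi$ preserves $R_1$, it preserves $D$ and extends to a permutation of $S\cup W$ by $f(\bar x)\mapsto f(\psi(\bar x))$. Since it preserves $R_2$, the extension preserves marks and non-marks. Now use \ref{decoding}(2), \ref{onesort}(2) and the Ryll-Nardzewski theorem.
\end{proof}

\section{Independence and open subgroups}

In this section we verify that the method of \cite{Paolini} applies to $\U$. Supersimplicity of $M$ is obtained along the way.

The function $d$ is monotone and satisfies $0\leq d(X)\leq|X|$. It is submodular, by \eqref{submod} applied to closures. Moreover $d(X\cup\{b\})=d(X)$ if and only if $b\in\cl(X)$. So $\cl$ defines a pregeometry with dimension function $d$. For finite sets we put $d(X/Y)=d(XY)-d(Y)$, and we write $X\ind_C Y$ if $d(X/CY)=d(X/C)$. This relation is symmetric in $X$ and $Y$, and it is unchanged if $X$ is replaced by $\cl(CX)$.

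\begin{lemma}\label{independence}
Let $A,B,C,E$ be closed subsets of $\U$, and let $X,Z$ be finite.
\begin{enumerate}[(1)]
\item If $C\subseteq A\cap B$ and $A\ind_C B$, then $A\cap B=C$, every edge of $A\cup B$ lies in $A$ or in $B$, and $\delta(A\cup B)=d(A\cup B)$.
\item There is $g\in G_{(C)}$ with $gX\ind_C Z$.
\item $\cl(X)$ is the set of points whose $G_{(X)}$-orbit is finite.
\item If $A,B\subseteq E$, $Z\ind_A E$ and $Z\ind_B E$, then $Z\ind_{A\cap B}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
$$d(AB)\leq\delta(AB)\leq\delta(A)+\delta(B)-\delta(A\cap B)\leq\delta(A)+\delta(B)-\delta(C)=d(AB).$$
The three resulting equalities are the three assertions.

(2) Form the free amalgam over $C$ of $\cl(CZ)$ and a copy of $\cl(CX)$. Embed it over $\cl(CZ)$ onto a closed subset of $\U$, and apply \ref{generic}(4).

(3) The set $\cl(X)$ is finite and $G_{(X)}$-invariant. If $b\notin\cl(X)$, then (2), with $C=\cl(X)$, moves $b$ outside any given finite set.

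(4) Put $A'=\cl(AZ)$, $B'=\cl(BZ)$ and $T=A'\cap B'$. Apply (1) to the pairs $A',E$ and $B',E$. It gives $T\cap E=A\cap B$. It also gives $\delta(A'E)=\delta(B'E)=d(ZE)$, so by \eqref{submod} the intersection $T\cup E$ of these two sets has $\delta(TE)=d(ZE)$. Finally, an edge of $T\cup E$ not contained in $E$ lies in both $A'$ and $B'$, hence in $T$. Therefore
$$d(Z/A\cap B)\leq\delta(T)-\delta(A\cap B)=\delta(TE)-\delta(E)=d(Z/E).$$
The reverse inequality holds by submodularity.
\end{proof}

We turn to the independence theorem. It is the reason for the base $3$ in the definition of sparseness, and for the three points in \ref{patterns}(2). We write $\bar a\equiv_C\bar b$ if $\bar a$ and $\bar b$ lie in the same $G_{(C)}$-orbit.

\begin{lemma}\label{IT}
Let $C\subseteq A_1,A_2$ be closed sets with $A_1\ind_C A_2$. Suppose that $\bar a_1\equiv_C\bar a_2$ and that $\bar a_j\ind_C A_j$ for $j=1,2$. Then there is $\bar a$ such that $\bar a\equiv_{A_j}\bar a_j$ for $j=1,2$, and $\bar a\ind_C A_1A_2$.
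\end{lemma}

\begin{proof}
We may assume that $\bar a_1$ and $\bar a_2$ enumerate closed sets containing $C$. Put $B_{12}=\cl(A_1A_2)$. For $j=1,2$, let $B_{j3}$ be an abstract copy of $\cl(A_j\bar a_j)$ over $A_j$. By \ref{independence}(1) we can choose the copies so that $\bar a_1$ and $\bar a_2$ correspond to the same tuple, enumerating a set $A_3$, and so that
$$B_{12}\cap B_{13}=A_1,\qquad B_{12}\cap B_{23}=A_2,\qquad B_{13}\cap B_{23}=A_3.$$
Let $E$ be the union of the three configurations, with no further edges or marks. They agree on their intersections, so each is an induced subconfiguration of $E$. By \ref{independence}(1) and \eqref{submod}, for $j<k$ we have:
\begin{enumerate}[$(*)_1$]
\item $A_j\cap A_k=C$, every edge of $A_j\cup A_k$ lies in $A_j$ or in $A_k$, and $\delta(Y)\geq\delta(Y\cap(A_j\cup A_k))$ for all $Y\subseteq B_{jk}$.
\end{enumerate}

Let $B_{12}\subseteq Y\subseteq E$ and put $Y_j=Y\cap B_{j3}$. By $(*)_1$, every edge of $B_{12}\cup Y_1$ lies in $B_{12}$ or in $Y_1$. Every edge of $Y$ lies in $B_{12}\cup Y_1$ or in $Y_2$. Using the case of equality in \eqref{submod} twice, we obtain
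\begin{equation}\tag*{$(*)_2$}
\delta(Y)-\delta(B_{12})=\big[\delta(Y_1)-\delta(A_1)\big]+\big[\delta(Y_2)-\delta(Y_2\cap(A_2\cup A_3))\big].
\end{equation}
Both brackets are nonnegative, and the first is positive unless $Y_1=A_1$. If $Y_1=A_1$, then $Y\cap A_3=C$. The second bracket is then $\delta(Y_2)-\delta(A_2)$, which is positive unless $Y_2=A_2$. This proves $B_{12}\sqsubseteq E$. By symmetry $B_{13},B_{23}\sqsubseteq E$, and so $E\in\K$ by \ref{gluing}.

Embed $E$ over $B_{12}$ onto a closed subset of $\U$, and let $\bar a$ be the tuple enumerating $A_3$. The sets $B_{j3}$ are now closed in $\U$, so $\bar a\equiv_{A_j}\bar a_j$. Finally, $(*)_2$ for $Y=\cl(B_{12}A_3)$ gives $d(A_3/B_{12})\geq d(A_3/A_1)=d(A_3/C)$, so $\bar a\ind_C A_1A_2$.
\end{proof}

\begin{proposition}\label{supersimple}
The theory of $M$ is supersimple of $\mathrm{SU}$-rank $1$.
\end{proposition}

\begin{proof}
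We use the Kim--Pillay theorem \cite[Theorem~4.2]{KP}: if an invariant independence relation satisfies symmetry, transitivity, finite and local character, extension, and the independence theorem over models, then the theory is simple and the relation is nonforking.

By \ref{independence}(3), algebraic closure in $M$ is the trace of $\cl$ on $S$. By $\omega$-categoricity it is therefore a pregeometry in every model of the theory. The independence relation of such a pregeometry always has the listed properties, except possibly the last. To check the last, note that by \ref{onesort}(1) each $\U_i$ is a sort of $M^{\mathrm{eq}}$.

Let $N$ be a model, let $B_1,B_2\supseteq N$ be algebraically independent over $N$, and let $\bar a_1,\bar a_2$ have the same type over $N$, with $\bar a_j$ independent from $B_j$ over $N$. Fix a set of coordinates which gives a basis of $\bar a_1$ over $N$. We must realize $\mathrm{tp}(\bar a_1/B_1)\cup\mathrm{tp}(\bar a_2/B_2)$ so that these coordinates are algebraically independent over $B_1B_2$. By compactness it suffices to do this with finite subsets $B_j'\subseteq B_j$ in place of $B_j$.

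Choose a finite $C_0\subseteq N$ over which every subset of $\bar a_1\bar a_2B_1'B_2'$ has the same dimension as over $N$. The three independence assumptions then hold over $C_0$. The finite set of imaginaries $C=\cl(C_0)$ lies in $N^{\mathrm{eq}}$, so $\bar a_1$ and $\bar a_2$ have the same type over $C$. By $\omega$-categoricity we may move these finitely many elements into $\U$. Then \ref{IT}, with $A_j=\cl(CB_j')$, gives the required tuple.

Thus forking is algebraic dependence, and every nonalgebraic $1$-type has $\mathrm{SU}$-rank $1$.
\end{proof}

The next proposition is weak elimination of imaginaries for $\U$, in the form called the Galois-sandwich condition in \cite{Paolini}.

\begin{proposition}\label{sandwich}
For every open $H\leq G$ there is a closed set $K\subseteq\U$ such that $G_{(K)}\leq H\leq G_{\{K\}}$.
\end{proposition}

\begin{proof}
Let $A,B$ be closed sets, $C=A\cap B$, and $L=\langle G_{(A)},G_{(B)}\rangle\leq G_{(C)}$. We first show that $L=G_{(C)}$, in three steps.

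\smallskip\noindent
$(*)_1$ \emph{There is $h\in L$ with $hA\ind_C A$.}

\smallskip\noindent
Choose $h\in L$ for which $d(A/hA\cup hB)$ is maximal, and put $A'=hA$, $B'=hB$. Then $A'\cap B'=C$ and $G_{(A')},G_{(B')}\leq L$. By \ref{independence}(2) there is $g\in G_{(A')}$ with $d(A/A'\cup gB')=d(A/A')$. So maximality gives $d(A/A'B')=d(A/A')$. In the same way $d(A/A'B')=d(A/B')$. By \ref{independence}(4) we get $A\ind_C\cl(A'B')$.

\smallskip\noindent
$(*)_2$ \emph{If $g\in G_{(C)}$ and $gA\ind_C A$, then $g\in L$.}

\smallskip\noindent
Let $\bar a$ enumerate $A$. Apply \ref{IT} to the sets $A$, $gA$ and the tuples $h\bar a$, $gh\bar a$. Since $G_{(gA)}=gG_{(A)}g^{-1}$, we obtain $u,v\in G_{(A)}$ with $uh\bar a=gvh\bar a$. Hence $(uh)^{-1}gvh\in G_{(A)}$, and $g\in L$.

\smallskip\noindent
$(*)_3$ \emph{Every $g\in G_{(C)}$ belongs to $L$.}

\smallskip\noindent
Choose $g'\in G_{(C)}$ with $g'A\ind_C A\cup gA$. By $(*)_2$, both $g'$ and $g^{-1}g'$ belong to $L$.

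\smallskip
Now let $H$ be open. The family of closed sets $K$ with $G_{(K)}\leq H$ is nonempty and $H$-invariant, and we have shown that it is closed under intersections. Its least member is as required.
\end{proof}

At this point the argument of \cite[Section~2]{Paolini} recovers the closed sets from the topological group. Since singletons are closed, it recovers the points of $\U$.

\begin{proposition}\label{stabilizers}
Let $\mathcal{P}$ be the set of open subgroups of $G$ with no proper open subgroup of finite index. Then $K\mapsto G_{(K)}$ is an anti-isomorphism from the closed subsets of $\U$ onto $\mathcal{P}$, both ordered by inclusion. Consequently $G$ is $\mathfrak{G}$-finite, and $a\mapsto G_a$ is a bijection from $\U$ onto the set of maximal elements of $\mathcal{P}\setminus\{G\}$.
\end{proposition}

\begin{proof}
For closed sets, $G_{(K)}\leq G_{(K')}$ holds if and only if $K'\subseteq K$, by \ref{independence}(3). By \ref{sandwich}, every open subgroup contains some $G_{(K)}$ with finite index. So every member of $\mathcal{P}$ has the form $G_{(K)}$.

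Conversely, let $K$ be closed and let $H\leq G_{(K)}$ be open of finite index. Choose a closed $K'$ such that $G_{(K')}$ has finite index in $H$. The points of $K'$ then have finite $G_{(K)}$-orbits. So $K'\subseteq K$ and $H=G_{(K)}$.

A member of $\mathcal{P}$ which has finite index in an open subgroup $H$ is the least open subgroup of finite index in $H$, so $G$ is $\mathfrak{G}$-finite. The last assertion follows from \ref{sparse}(1).
\end{proof}

\begin{proposition}\label{simple}
$G$ is topologically simple.
\end{proposition}

\begin{proof}
We first check that $G$ acts faithfully on each sort. By \ref{generic}(2) and \ref{onesort}(2), only $W$ needs attention. Let $g\neq1$, and choose a $3$-subset $X\subseteq S$ with $gX\neq X$. Add to $\cl(X\cup gX)$ a set $Y$ of three new points of sort $(1,1)$, and the single mark $X\cup Y$. By \ref{patterns}(2) no copy of a pattern contains a new point, so the result is in $\K$. Embed it in $\U$ over $\cl(X\cup gX)$. Then $X\cup Y$ is a mark and $gX\cup Y$ is not, so $g$ moves a point of $Y$.

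Let $N\neq1$ be a normal subgroup of $G$ and let $A\subseteq\U$ be finite. Take $K$ as in \ref{sandwich} for the open subgroup $NG_{(A)}$. By normality, $N$ stabilizes $gK$ for every $g\in G$. Suppose $a\in K$. By \ref{independence}(1) and (2) there is $g\in G_a$ with $K\cap gK=\{a\}$. So $N$ fixes $a$, and hence every point of the sort of $a$, a contradiction. Thus $K=\emptyset$ and $NG_{(A)}=G$. As $A$ was arbitrary, $N$ is dense.
\end{proof}

\section{Outer automorphisms}

Let $\mathcal{N}$ be the normalizer of $G$ in $\Sym(\U)$. By \ref{generic}(2) we may regard $\Gamma$ as a subgroup of $\mathcal{N}$, and $\Gamma\cap G=1$ because $\Gamma$ acts freely on the sorts. We first identify $\Aut(G)$ with $\mathcal{N}$, and then compute $\mathcal{N}$.

\begin{lemma}\label{spatial}
Conjugation gives an isomorphism $\mathcal{N}\cong\Aut(G)$ which maps $G$ onto $\Inn(G)$.
\end{lemma}

\begin{proof}
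Conjugation by $\psi\in\mathcal{N}$ is a topological automorphism of $G$, and it sends $G_a$ to $G_{\psi(a)}$. If it is trivial, then $\psi=1$ by \ref{stabilizers}. Now let $\alpha\in\Aut(G)$. By \ref{stabilizers} there is a permutation $\psi$ of $\U$ with $\alpha(G_a)=G_{\psi(a)}$ for all $a$. For $g\in G$ we have
$$G_{\psi(ga)}=\alpha(gG_ag^{-1})=\alpha(g)G_{\psi(a)}\alpha(g)^{-1}=G_{\alpha(g)\psi(a)}.$$
Hence $\alpha(g)=\psi g\psi^{-1}$.
\end{proof}

\begin{lemma}\label{normalizer}
$\mathcal{N}=G\rtimes\Gamma$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal{N}$. It permutes the $G$-orbits on $\U^n$ for each $n$, and in particular it permutes the sorts. By \ref{independence}(3) it is an automorphism of the pregeometry $\cl$.

\smallskip\noindent
$(*)_1$ \emph{There is $\gamma\in\Gamma$ such that $\psi(\U_i)=\U_{\gamma i}$ for all $i\in I$.}

\smallskip\noindent
Let $X$ be a closed set which is also a circuit, that is, a minimal dependent set. Then $\delta(X)=d(X)=|X|-1$, so $X$ contains an edge. Edges are dependent, so $X$ is an edge. On the other hand, for $i\in I^*$ let $X_i\sqsubseteq\U$ be isomorphic to the configuration $E_i$ from the proof of \ref{onesort}. Then $X_i$ is a closed circuit, and so $\psi(X_i)$ is an edge with $\nu(i)+1$ points. As $\nu$ is injective, its kind is $(\gamma,i)$ for some $\gamma$. Comparing sorts gives $\psi(S)=\U_{(\gamma,0)}$ and $\psi(\U_i)=\U_{\gamma i}$. The first equation shows that $\gamma$ does not depend on $i$.

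\smallskip
Replacing $\psi$ by $\gamma^{-1}\psi$, we may assume that $\psi$ preserves every sort. It remains to prove that $\psi\in G$.

\smallskip\noindent
$(*)_2$ \emph{On $S\cup W$, the map $\psi$ preserves marks and non-marks.}

\smallskip\noindent
Sets of six points are closed and contain no edges. So $G$ has exactly two orbits on the injective tuples in $S^3\times W^3$, the marked and the unmarked ones. Suppose that $\psi$ exchanges them. Let $P$ be obtained from $P_*$ by exchanging marks and holes. By \ref{patterns}(1), a triple of points of sort $(1,1)$ lies in at most one mark of $P$, whereas a triple of witnesses in a pattern lies in at least three marks. So $P$ contains no copy of a pattern. As $P$ has no edges, it belongs to $\K$ and embeds in $\U$. Its image under $\psi$ is a copy of $P_*$, which contradicts \ref{class}(1).

\smallskip
By $(*)_2$ and \ref{decoding}(2), there is $g\in G$ such that $\psi'=g^{-1}\psi$ fixes $S$ pointwise. For every $h\in G$, the elements $\psi'h\psi'^{-1}$ and $h$ of $G$ agree on $S$, so they are equal by \ref{onesort}(2). By \ref{spatial} we conclude that $\psi'=1$.
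\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be as in \ref{defM}. By \ref{finitelanguage} it is $\omega$-categorical, and $\Aut(M)$ is topologically isomorphic to $G$. Item (1) follows from \ref{spatial} and \ref{normalizer}, item (2) from \ref{stabilizers} and \ref{simple}, and item (3) is \ref{supersimple}.
\end{proof}

For Corollary~\ref{characterization} we also need the known upper bound. We include its short proof.

\begin{proposition}\label{countable}
If $N$ is $\omega$-categorical in a finite language and $H=\Aut(N)$, then $\Out(H)$ is countable.
\end{proposition}

\begin{proof}
We may assume that the language is relational, with arities at most $k$. The stabilizer of a finite tuple has finitely many double cosets, so $H$ has countably many open subgroups. Let $a_1,\dots,a_r$ represent the orbits of $H$ on $N$. The automorphisms $\alpha$ with $\alpha(H_{a_j})=H_{a_j}$ for all $j$ then form a subgroup $\mathcal{A}$ of countable index in $\Aut(H)$. Each $\alpha\in\mathcal{A}$ is conjugation by the permutation $ha_j\mapsto\alpha(h)a_j$ of $N$. In this way $\mathcal{A}$ acts on the finite set of orbits of tuples of length at most $k$. If $\alpha$ lies in the kernel of this action, then the permutation is an automorphism of $N$, so $\alpha$ is inner.
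\end{proof}

\begin{proof}[Proof of Corollary~\ref{characterization}]
The equivalence of (1) and (2) is \ref{main} together with \ref{countable}, and (3) clearly implies (2). Every infinite structure in a finite language is bi-interpretable with a graph \cite[Theorem~5.5.1]{Hodges}. Bi-interpretations preserve $\omega$-categoricity and the topological automorphism group, so (2) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{essential}]
Apply \ref{main} with $\Gamma=\mathbb{Z}$. If $G$ had finitely many essential subgroups up to conjugacy, then $\Out(G)$ would be profinite by \cite[Theorem~1.2]{NP}. But no profinite group is countably infinite.
\end{proof}

\begin{remark}\label{shortcut}
Outside the $\mathfrak{G}$-finite case there is another source of outer automorphisms. If $H$ has infinitely many continuous homomorphisms $\chi:H\to\mathbb{Z}/2$, then the maps $(h,z)\mapsto(h,z+\chi(h))$ give an infinite elementary abelian subgroup of $\Out(H\times\mathbb{Z}/2)$. The encoding used in \cite{BEKP} can produce such groups $H$ in a finite language. This mechanism needs both a center and an infinite profinite quotient, and the groups of Theorem~\ref{main} have neither.
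\end{remark}

\end{document}
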